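\documentclass[11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\ZFm}{\mathrm{ZF}^-}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\!\restriction\!}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\swapnumbers
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{claim}{Claim}[Thm]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\title{Failures of the Silver Dichotomy from a Borel Well-Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the two theorems of Friedman and Kulikov on the
  failure of Silver's dichotomy in $2^\kappa$ under $V=L$, and remove the
  inaccessibility assumption from the first of them.
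\end{abstract}

\section{Introduction}

By Silver's theorem \cite{Sil}, a Borel equivalence relation on $2^\omega$
either has countably many classes or lies above the identity in the order
$\le_B$ of Borel reducibility. One can ask the same of the generalised Cantor
space $2^\kappa$, where $\kappa=\kappa^{<\kappa}$ is uncountable, with
``at most $\kappa$'' in place of ``countably many''. This dichotomy fails in
$L$ \cite{FHK}, although it is consistent relative to $0^\#$ \cite{Fri}.

Building on \cite{Kul}, Friedman and Kulikov \cite{FK} proved two strong forms
of the failure in $L$. If $\kappa$ is inaccessible, then
$\langle\Po(\kappa),\subseteq\rangle$ embeds into the Borel equivalence
relations strictly below the identity. If $\kappa$ is any uncountable regular
cardinal, then the identity belongs to an antichain of size $2^\kappa$. Their
proofs use a strengthening of $\diamondsuit$, a family of weak Kurepa trees, a
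Baire category theorem for these trees, a splitting construction along a fat
stationary set, and a game. Trees of the same kind appear in the later papers
\cite{LMS,CS}.

Here we prove both theorems for every uncountable regular $\kappa$
(Theorems~\ref{thm:below} and~\ref{thm:antichain}) without these tools. We use
stationary subsets of $\kappa^+$ instead of stationary subsets of $\kappa$.
The theories of the pointwise definable levels of $L$ form a Borel set,
well-ordered in type $\kappa^+$, and a Borel function can move only boundedly
many of them upwards. Fodor's lemma prevents an injection from moving
stationarily many of them downwards. This gives all the non-reducibility
results that we need except one, which follows from a short category argument.

Several ingredients have precedents. From \cite{FK} we keep the use of disjoint
stationary sets to index the embedding, and the device of making the complement
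of a set into a single class. Levels of $L$ generated by $\kappa\cup\{\kappa\}$
occur there too, in the count of branches. Our set of theories is modelled on
the largest thin $\Pi^1_1$ set of Guaspari, Kechris and Sacks, whose
hyperdegrees are well-ordered (see \cite{Kec}); thin coanalytic sets were used
to rule out Borel isomorphisms in, for example, \cite{Mau}. The analogue is
Borel because of the familiar fact that well-foundedness is a Borel condition
when $\kappa$ is uncountable. Lemma~\ref{lem:nonsmooth} adapts the standard
generic enumeration argument that countable sets of reals cannot be classified
by reals (see \cite{FS,Kan}).

Throughout, $V=L$ and $\kappa$ is an uncountable regular cardinal.

\section{Preliminaries}

\subsection{Borel Sets}

We identify subsets of $\kappa$ with elements of $2^\kappa$. The basic open
sets are $N_p=\{x\in2^\kappa\mid p\subset x\}$ for $p\in 2^{<\kappa}$. The
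\emph{Borel} sets of $2^\kappa$, or of $2^\kappa\times2^\kappa$, are obtained
from the open sets by complements and unions of size $\kappa$. Since
$\kappa^{<\kappa}=\kappa$, the Borel subsets of $2^\kappa$ are already
generated by the sets $\{x\mid x(\alpha)=1\}$. A function is \emph{Borel} if
preimages of open sets are Borel. Let $\E$ be the set of Borel equivalence
relations on $2^\kappa$, and let $\id$ be the identity relation. We write
$E\le_B E'$ if some Borel $f\colon2^\kappa\to2^\kappa$ satisfies
$x\mathrel{E}y\iff f(x)\mathrel{E'}f(y)$ for all $x,y$.

Let $\ZFm$ be ZF, formulated with Collection, without Power Set. Besides GCH,
we use the following textbook facts about $L$ (see \cite{Dev}). We have
$L_{\kappa^+}=H(\kappa^+)\models\ZFm$. The transitive set models of $\ZFm+V=L$
are exactly the levels $L_\delta$ that satisfy $\ZFm$. This theory defines a
well-order $<_L$ of the universe.

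\begin{Lemma}\label{lem:closed}
  If $f\colon2^\kappa\to2^\kappa$ is Borel, then for all sufficiently large
  $\delta<\kappa^+$ with $L_\delta\models\ZFm$, the model $L_\delta$ is closed
  under $f$.
\end{Lemma}
\begin{proof}
  Each set $\{x\mid f(x)(\alpha)=1\}$ is defined by a propositional formula
  built from the atoms ``$x(\beta)=1$'' by negations and disjunctions of length
  $\kappa$. A $\kappa$-sequence of such formulas, one for each $\alpha$, belongs
  to $H(\kappa^+)=L_{\kappa^+}$. A transitive model of $\ZFm$ containing this
  sequence and $x$ evaluates the formulas at $x$ correctly, by recursion on
  subformulas. Hence it contains $f(x)$.
\end{proof}

\subsection{A Borel Well-Order}

Add to the language of set theory constants $c_\alpha$ for $\alpha\le\kappa$.
In a level $L_\delta$ with $\delta>\kappa$, the constant $c_\alpha$ denotes
$\alpha$. Using G\"odel pairing, code the formulas by ordinals below $\kappa$,
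in a way that is absolute for transitive models of $\ZFm$ containing $\kappa$.
Theories are then points of $2^\kappa$.

For a formula $\varphi(v)$, let $\tau_\varphi$ stand for ``the $<_L$-least $v$
with $\varphi(v)$, or $\varnothing$ if there is none''. We call these $\kappa$
many expressions \emph{terms}, and regard statements about them as abbreviating
sentences. By the Tarski--Vaught test, the values of the terms in any model of
$\ZFm+V=L$ form an elementary submodel.

\begin{Def}
  An ordinal $\delta$ is \emph{good} if $\kappa<\delta<\kappa^+$,
  $L_\delta\models\ZFm$, and every element of $L_\delta$ is the value in
  $L_\delta$ of a term. For good $\delta$, let $t_\delta$ be the theory of
  $L_\delta$ in the expanded language.
\end{Def}

\begin{Thm}\label{thm:W}
  There is a Borel set $W\subseteq2^\kappa$, with an injective enumeration
  $(w_\beta)_{\beta<\kappa^+}$, such that
  \begin{enumerate}
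  \item[(a)] the relation $\{(w_\beta,w_\gamma)\mid\beta<\gamma\}$ is Borel;
  \item[(b)] if $f\colon2^\kappa\to2^\kappa$ is Borel, then
    $f(w_\beta)\notin\{w_\gamma\mid\gamma>\beta\}$ for all sufficiently large
    $\beta<\kappa^+$.
  \end{enumerate}
\end{Thm}
\begin{proof}
  Let $W=\{t_\delta\mid\delta\text{ is good}\}$.

  \begin{claim}
    $W$ is Borel.
  \end{claim}
  \begin{proof}
    Consider the following conditions on $t\in2^\kappa$:
    \begin{enumerate}
    \item $t$ is a complete consistent theory containing $\ZFm+V=L$;
    \item there is no sequence $(\sigma_n)_{n<\omega}$ of terms with
      ``$\sigma_{n+1}\in\sigma_n$'' in $t$ for all $n$;
    \item for every term $\tau$ and $\alpha\le\kappa$, the sentence
      ``$\tau\in c_\alpha$'' is in $t$ if and only if ``$\tau=c_\beta$'' is in
      $t$ for some $\beta<\alpha$.
    \end{enumerate}
    They are Borel, since each quantifier ranges over at most
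    $\kappa^\omega=\kappa$ objects, and every member of $W$ satisfies them.
    Conversely, suppose $t$ satisfies them. Take a model of $t$ and pass to the
    elementary submodel formed by the values of the terms. It has size at most
    $\kappa$ and is well-founded by~2. By 3 and induction, its transitive
    collapse interprets each $c_\alpha$ as $\alpha$. So the collapse is
    $L_\delta$ for a good $\delta$, and $t=t_\delta$.
  \end{proof}

  \begin{claim}
    The good ordinals are unbounded in $\kappa^+$.
  \end{claim}
  \begin{proof}
    Let $H\prec L_{\kappa^+}$ consist of the values of the terms. Every
    non-empty $a\in H$ is the range of a function on $\kappa$ that lies in $H$,
    and $\kappa\subset H$. So $H$ is transitive, and $H=L_\delta$ for a good
    $\delta$. Goodness is definable in $L_{\kappa^+}$ from $\kappa$. If the good
    ordinals were bounded, their supremum would therefore lie in $H$, and so be
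    smaller than the good ordinal~$\delta$.
  \end{proof}

  \begin{claim}\label{claim:order}
    For good $\delta$ and $\varepsilon$, we have $t_\delta\in L_\varepsilon$ if
    and only if $\delta<\varepsilon$.
  \end{claim}
  \begin{proof}
    If $\delta<\varepsilon$, then $L_\varepsilon$ contains $L_\delta$ and hence
    its theory. For the converse it suffices to show that
    $t_\delta\notin L_\delta$, which is Tarski's diagonal argument. Otherwise
    $L_\delta$ contains the set
    \[
      \{\alpha<\kappa\mid\alpha\text{ codes a formula }\varphi(v)
      \text{ and ``}c_\alpha\notin\tau_\varphi\text{'' is in }t_\delta\}.
    \]
    This set is the value of some $\tau_\psi$, and the code of $\psi$ belongs to
    it if and only if it does not.
  \end{proof}

  By Claim~\ref{claim:order}, the map $\delta\mapsto t_\delta$ is injective. Let
  $w_\beta=t_\delta$, where $\delta$ is the $\beta$th good ordinal. By the same
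  claim, $\delta<\varepsilon$ holds exactly when there is a term $\tau$ such
  that, for all $\alpha<\kappa$,
  \[
    t_\delta(\alpha)=1\iff
    \text{``}c_\alpha\in\tau\text{'' is in }t_\varepsilon .
  \]
  This is a Borel condition on the pair $(t_\delta,t_\varepsilon)$, so (a)
  holds. For (b), let $\delta<\varepsilon$ be good, with $\delta$ large enough
  for Lemma~\ref{lem:closed}. Then $t_\delta\in L_\varepsilon$, so
  $f(t_\delta)\in L_\varepsilon$, whereas $t_\varepsilon\notin L_\varepsilon$.
  Thus $f(t_\delta)\ne t_\varepsilon$.
\end{proof}

From now on we use $V=L$ only through Theorem~\ref{thm:W} and
$\kappa^{<\kappa}=\kappa$.

\section{For Any Uncountable Regular $\kappa$}

In this section we embed $\Po(\kappa)$ below the identity. The relations are
defined on sequences from $W$, so that they also serve in the next section.
Using a bijection between $\kappa$ and $\kappa\times\kappa$, regard each
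$x\in2^\kappa$ as a sequence $(x_j)_{j<\kappa}$ of elements of $2^\kappa$. Then
$W^\kappa$ is a Borel subset of $2^\kappa$. For $w\in2^\kappa$, let $\bar w$ be
the constant sequence with value $w$.

\begin{Def}
  The \emph{rank} of $x\in W^\kappa$ is
  \[
    \rho(x)=\sup\{\beta+1\mid x_j=w_\beta\text{ for some }j<\kappa\}.
  \]
  For a Borel set $D\subseteq W^\kappa$, let $x$ and $y$ be
  $E(D)$-equivalent if both lie outside $D$, or both lie in $D$ and
  $\rho(x)=\rho(y)$. Let $Y\subseteq W^\kappa$ be the set of sequences that are
  strictly increasing in the order of $W$.
\end{Def}

We have $\rho(x)\le\rho(y)$ if and only if every $x_j$ is below or equal to
some $y_k$ in the order of $W$. So $E(D)$ and $Y$ are Borel by
Theorem~\ref{thm:W}(a). Note that $\bar w_\beta$ has rank $\beta+1$, while the
rank of any member of $Y$ has cofinality~$\kappa$.

\begin{Lemma}\label{lem:easy}
  If $D\subseteq D'\subseteq W^\kappa$ are Borel, then $E(D)\le_B E(D')$. If
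  $\rho$ is injective on $D$, then also $E(D)\le_B\id$.
\end{Lemma}
\begin{proof}
  In both cases, use the map that is the identity on $D$ and sends everything
  else to one fixed point outside $W^\kappa$.
\end{proof}

Call $X\subseteq2^\kappa$ \emph{large} if
$\{\beta<\kappa^+\mid\cf\beta=\omega\text{ and }w_\beta\in X\}$ is stationary
in $\kappa^+$, and \emph{small} otherwise. The whole space is large, singletons
are small, and a union of $\kappa$ small sets is small.

\begin{Lemma}\label{lem:split}
  There are $\kappa$ pairwise disjoint large basic open sets.
\end{Lemma}
\begin{proof}
  The union of all small basic open sets is small, so pick $x$ outside it. For
  $\gamma<\kappa$, let $V_\gamma$ be the set of points that first differ from
  $x$ at $\gamma$. These sets are basic open and pairwise disjoint. For every
  $\alpha<\kappa$, the set
  $N_{x\restriction\alpha}=\{x\}\cup\bigcup_{\gamma\ge\alpha}V_\gamma$ is large.
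  Hence $V_\gamma$ is large for unboundedly many $\gamma<\kappa$.
\end{proof}

Fix such sets and list them as $(U_i)_{i\le\kappa}$; the extra index $\kappa$
will be used for comparisons with the identity. For $A\subseteq\kappa+1$,
define the Borel set
\[
  C_A=\{\bar w\mid w\in W\cap U_i\text{ for some }i\in A\}.
\]
Since $\rho$ is injective on $C_A$, we have $E(C_A)\le_B\id$.

\begin{Lemma}\label{lem:rigid}
  Let $A,B\subseteq\kappa+1$. If $E(C_A)\le_B E(C_B\cup Y)$, then
  $A\subseteq B$.
\end{Lemma}
\begin{proof}
  Let $f$ be a Borel reduction and let $i\in A$. The set
  \[
    S=\{\beta<\kappa^+\mid\cf\beta=\omega\text{ and }w_\beta\in U_i\}
  \]
  is stationary. The points $\bar w_\beta$, $\beta\in S$, are pairwise
  inequivalent, and so are their images. After removing at most one ordinal
  from $S$, all these images lie in $C_B\cup Y$, and
  $h(\beta)=\rho(f(\bar w_\beta))$ is injective on $S$. Apply
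  Theorem~\ref{thm:W}(b) to the $\kappa$ many Borel functions
  $w\mapsto f(\bar w)_j$. After removing a bounded set from $S$, we get
  $h(\beta)\le\beta+1$ for all $\beta\in S$.

  By Fodor's lemma, the injective function $h$ is not regressive. So
  $h(\beta)\in\{\beta,\beta+1\}$ for some $\beta\in S$. No member of
  $C_B\cup Y$ has rank $\beta$, because $\cf\beta=\omega$. The only one that can
  have rank $\beta+1$ is $\bar w_\beta$, and it must then belong to $C_B$. As
  $w_\beta\in U_i$ and the sets $U_j$ are disjoint, $i\in B$.
\end{proof}

\begin{Thm}\label{thm:below}
  Assume $V=L$ and let $\kappa$ be uncountable and regular. There is a map
  $F\colon\Po(\kappa)\to\E$ such that, for all $A,B\subseteq\kappa$,
  \[
    A\subseteq B\iff F(A)\le_B F(B),
  \]
  and $F(A)\le_B\id$ but $\id\not\le_B F(A)$.
\end{Thm}
\begin{proof}
  Put $F(A)=E(C_A)$. By Lemma~\ref{lem:easy}, $F$ is order preserving and
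  $F(A)\le_B\id$. If $F(A)\le_B F(B)$, then $E(C_A)\le_B E(C_B\cup Y)$, so
  $A\subseteq B$ by Lemma~\ref{lem:rigid}. If $\id\le_B F(A)$, then
  \[
    E(C_{\kappa+1})\le_B\id\le_B E(C_A\cup Y).
  \]
  The same lemma gives $\kappa+1\subseteq A$, which is false.
\end{proof}

\section{An Antichain Through the Identity}

To make the relations $F(A)$ incomparable with the identity, we add the set $Y$
to each $C_A$. Lemma~\ref{lem:rigid} already allows for this, so only one fact
is missing.

\begin{Lemma}\label{lem:nonsmooth}
  $E(Y)\not\le_B\id$.
\end{Lemma}
\begin{proof}
  Let $Z$ be the space of strictly increasing functions
  $g\colon\kappa\to\kappa^+$. Its basic open sets are the non-empty sets
  $Z_p=\{g\in Z\mid p\subset g\}$, where $p$ is a strictly increasing sequence
  in $\kappa^+$ of length less than $\kappa$. For $g\in Z$, the point
  $y_g=(w_{g(j)})_{j<\kappa}$ lies in $Y$ and has rank $\sup g$. Suppose that
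  $f$ is a Borel reduction of $E(Y)$ to $\id$, and put $h(g)=f(y_g)$. Then
  \begin{equation}\label{eq:sup}
    h(g)=h(g')\iff\sup g=\sup g'.
  \end{equation}

  Call a subset of $Z$ meagre if it is a union of $\kappa$ nowhere dense sets.
  The sets that differ from an open set by a meagre set are closed under unions
  of size $\kappa$. They are also closed under complements, since the boundary
  of an open set is nowhere dense. They include the sets
  $\{g\mid y_g(\alpha)=1\}$, because each bit of $y_g$ depends on only one value
  of $g$. Hence they include $\{g\mid y_g\in X\}$ for every Borel $X$, and in
  particular the sets
  \[
    \{g\mid h(g)(\alpha)=e\},\qquad\alpha<\kappa,\ e<2.
  \]
  So there are dense open sets $O_i$, $i<\kappa$, such that all of the displayed
  sets are relatively open in $O=\bigcap_{i<\kappa}O_i$.

  \begin{claim}
    For all $p$, $q$ and $\xi<\kappa^+$ there are $g\in O\cap Z_p$ and
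    $g'\in O\cap Z_q$ with $\sup g=\sup g'>\xi$.
  \end{claim}
  \begin{proof}
    Build increasing chains $(p_i)_{i<\kappa}$ and $(q_i)_{i<\kappa}$, starting
    from $p$ and $q$ and taking unions at limits. Given $p_i$ and $q_i$, choose
    $\eta_i<\kappa^+$ above $\xi$ and above all their values. Append $\eta_i$ to
    both sequences, and extend the results to $p_{i+1}$ and $q_{i+1}$ with
    $Z_{p_{i+1}},Z_{q_{i+1}}\subseteq O_i$. All lengths stay below $\kappa$ by
    regularity. The unions $g$ and $g'$ of the two chains lie in $O$, and both
    have supremum $\sup_{i<\kappa}\eta_i$.
  \end{proof}

  By the claim, there are $g_0,g_1\in O$ with different suprema. By
  \eqref{eq:sup}, $h(g_0)(\alpha)\ne h(g_1)(\alpha)$ for some $\alpha$. Choose
  $p\subset g_0$ and $q\subset g_1$ such that $g\mapsto h(g)(\alpha)$ is
  constant on each of $O\cap Z_p$ and $O\cap Z_q$. The claim now gives $g$ and
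  $g'$ with $\sup g=\sup g'$ and $h(g)(\alpha)\ne h(g')(\alpha)$, contrary
  to~\eqref{eq:sup}.
\end{proof}

\begin{Thm}\label{thm:antichain}
  Assume $V=L$ and let $\kappa$ be uncountable and regular. Then
  $\langle\E,\le_B\rangle$ has an antichain of size $2^\kappa$ that contains
  $\id$.
\end{Thm}
\begin{proof}
  For $A\subseteq\kappa$, put $G(A)=E(C_A\cup Y)$. By Lemma~\ref{lem:easy}, both
  $E(C_A)$ and $E(Y)$ reduce to $G(A)$. So $G(A)\le_B G(B)$ implies
  $A\subseteq B$ by Lemma~\ref{lem:rigid}, and $G(A)\not\le_B\id$ by
  Lemma~\ref{lem:nonsmooth}. Also $\id\not\le_B G(A)$, since
  $E(C_{\kappa+1})\le_B\id$ and, by Lemma~\ref{lem:rigid},
  $E(C_{\kappa+1})\not\le_B G(A)$.

  The sets $A_x=\{2\cdot\alpha+x(\alpha)\mid\alpha<\kappa\}$, $x\in2^\kappa$,
  are pairwise incomparable under inclusion. Hence
  $\{G(A_x)\mid x\in2^\kappa\}\cup\{\id\}$ is the required antichain.
\end{proof}

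\begin{Remark}
  For non-empty $A$, the set $C_A$ has size $\kappa^+$. So $F(A)$ and $G(A)$
  have $\kappa^+$ classes, and each of them is a counterexample to Silver's
  dichotomy.
\end{Remark}

\begin{thebibliography}{LMS16}

\bibitem[CS26]{CS}
M.~Casarosa and P.~Schlicht.
Failure of the $G_0$-dichotomy for generalized Cantor spaces.
arXiv:2609.07450, 2026.

\bibitem[Dev84]{Dev}
K.~J. Devlin.
\emph{Constructibility}. Springer, 1984.

\bibitem[FHK14]{FHK}
S.-D. Friedman, T.~Hyttinen, and V.~Kulikov.
Generalized descriptive set theory and classification theory.
\emph{Mem. Amer. Math. Soc.}, 230(1081), 2014.

\bibitem[FK15]{FK}
S.-D. Friedman and V.~Kulikov.
Failures of the Silver dichotomy in the generalized Baire space.
\emph{J. Symb. Log.}, 80:661--670, 2015. arXiv:1408.4262.

\bibitem[Fri14]{Fri}
S.-D. Friedman.
Consistency of the Silver dichotomy in generalised Baire space.
\emph{Fund. Math.}, 227:179--186, 2014.

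\bibitem[FS89]{FS}
H.~Friedman and L.~Stanley.
A Borel reducibility theory for classes of countable structures.
\emph{J. Symb. Log.}, 54:894--914, 1989.

\bibitem[Kan08]{Kan}
V.~Kanovei.
\emph{Borel Equivalence Relations: Structure and Classification}.
Amer. Math. Soc., 2008.

\bibitem[Kec75]{Kec}
A.~S. Kechris.
The theory of countable analytical sets.
\emph{Trans. Amer. Math. Soc.}, 202:259--297, 1975.

\bibitem[Kul13]{Kul}
V.~Kulikov.
Borel reductions and cub games in generalised descriptive set theory.
\emph{J. Symb. Log.}, 78:439--458, 2013.

\bibitem[LMS16]{LMS}
P.~L\"ucke, L.~Motto Ros, and P.~Schlicht.
The Hurewicz dichotomy for generalized Baire spaces.
\emph{Israel J. Math.}, 216:973--1022, 2016.

\bibitem[Mau76]{Mau}
R.~D. Mauldin.
On nonisomorphic analytic sets.
\emph{Proc. Amer. Math. Soc.}, 58:241--244, 1976.

\bibitem[Sil80]{Sil}
J.~H. Silver.
Counting the number of equivalence classes of Borel and coanalytic equivalence
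relations.
\emph{Ann. Math. Logic}, 18:1--28, 1980.

\end{thebibliography}

\end{document}
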